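# A short proof of the classification of binary quadratic forms with the same value set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry and Koymans determined when two integral binary quadratic forms represent the same integers. Their proof uses ring class fields, Chebotarev's density theorem, an exact sequence of ray class groups and a long 2-adic case analysis. We give a short proof that uses none of these and treats definite and indefinite forms together. Its only non-elementary input is the classical fact that a primitive form represents infinitely many primes.

## 1. Introduction

A *form* is a polynomial $f=(a,b,c)=ax^2+bxy+cy^2$ with integer coefficients. Its discriminant is $b^2-4ac$, and its value set is $V(f)=f(\mathbb Z^2)$. It is *primitive* if $\gcd(a,b,c)=1$. Since $a$, $c$ and $a+b+c$ are values, $\gcd(a,b,c)=\gcd V(f)$. So primitivity depends only on $V(f)$.

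Write $f\sim g$ if $g=f\circ U$ for some $U\in\mathrm{GL}_2(\mathbb Z)$. The equivalence is *proper* if $\det U=1$. For a nonsquare discriminant $d$, the narrow class number $h^+(d)$ is the finite number of proper classes of primitive forms of discriminant $d$, negative definite forms being omitted. Put
$$f^\dagger(x,y)=f(2x,y),$$
and call $d$ *exceptional* if
$$d\equiv5\pmod 8\qquad\text{and}\qquad h^+(4d)=h^+(d).$$

**Theorem.** *Let $f$ and $g$ be primitive forms, at least one of which has nonsquare discriminant. Then $V(f)=V(g)$ if and only if either*

1. *$f\sim g$, or*
2. *after exchanging $f$ and $g$ if necessary, the discriminant of $f$ is exceptional and $g\sim f^\dagger$.*

This is Theorem 4.1 of Fouvry and Koymans [FK]. Their main theorems, Theorems 1.2 and 1.3, follow in a few lines (§6).

### Previous results

Schering [Sc] gave a criterion for $V(f)=V(g)$ in 1859. One of its conditions is that one form arise from the other by an integral substitution. Delone [De] and Watson [Wa] settled the definite case. Li [Li] settled the indefinite case, with a condition on the fundamental unit in place of the condition on class numbers.

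The only proof I know of the full statement above is that of [FK], and it is the one compared with below. My description of [Sc] and [Li] follows [FK]; I have not compared my argument with those two papers line by line.

### What is new

The contribution of this note is the proof. It replaces each step of [FK] as follows.

| Step | In [FK] | Here |
|---|---|---|
| Forms of equal discriminant | Ideal classes, ring class fields, the Artin map, Chebotarev | One congruence (Lemma 1) |
| Comparing discriminants | Formulas for the number of squares modulo $q^k$, parity cases with subcases, value sets modulo 32 | A descent, then residues modulo $q^2$ and 8 (Lemmas 2 and 3) |
| Necessity of $h^+(4d)=h^+(d)$ | Densities of represented primes and a ray class sequence | One prime value on each of three sublattices (Lemma 5) |
| Sufficiency | The ray class sequence if $d>0$; a class number formula and the Delone–Watson forms if $d<0$ | The same three sublattices, for both signs (Lemmas 4 and 5) |

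The main simplification is in the third row, where no primes need to be counted. If $V(f^\dagger)=V(f)$, then one prime value on each index-2 sublattice of $\mathbb Z^2$ forces the automorphisms of $f$ to permute these sublattices transitively. This transitivity is equivalent to the class number condition.

Several ingredients are old, and are proved here for completeness. Lemma 1 and formula (3) are classical. The link between $h^+(4d)/h^+(d)$ and odd solutions of Pell's equation goes back to Gauss and Dirichlet (see [St]). Counting classes by sublattices goes back to Lipschitz. The descent in Lemma 2 is a simple case of Watson's transformation. Normalising by a common prime value, and using an automorphism to make a coordinate even, both appear in [FK].

### The one result quoted

**Dirichlet–Weber theorem** ([We]; see [Br] for an elementary proof). *A primitive form of nonsquare discriminant that is not negative definite represents infinitely many primes.*

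Weber states this for forms with even middle coefficient. The general case follows by changing variables so that $a$ is odd and passing to $f(x,2y)$. The proof in [FK] relies on a stronger version of this theorem, with exact densities.

The Theorem is unchanged when both forms are negated. **In §§2–5, all forms are therefore assumed to take a positive value.**

## 2. Forms sharing a prime value

**Lemma 1.** *Suppose that $f$ and $g$ have the same discriminant and that $f(v)=g(w)=p$ is prime. Then there is $U\in \mathrm{GL}_2(\mathbb Z)$ with $g=f\circ U$ and $Uw=v$.*

*Proof.* Each of $v$ and $w$ has coprime coordinates. After changes of basis we may assume that $v=w=(1,0)$, so $f=(p,b,c)$ and $g=(p,b',c')$. Equality of the discriminants gives $b\equiv b'\pmod 2$ and
$$\frac{b'-b}{2}\cdot\frac{b'+b}{2}=p(c'-c).$$
Hence $b'=\pm b+2pk$ for some sign and some integer $k$. The form $f(x+ky,\pm y)$ has the same first two coefficients and the same discriminant as $g$, so it equals $g$. This substitution fixes $(1,0)$. ∎

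## 3. Comparing the discriminants

Let $v_q$ denote the $q$-adic valuation, with $v_q(0)=\infty$.

**Lemma 2.** *Let $q$ be a prime. If $x^2-my^2$ and $x^2-ny^2$ take the same values modulo every power of $q$, then $v_q(m)=v_q(n)$.*

*Proof.* Suppose that $v_q(m)<v_q(n)$. If $q^2\mid m$, the values of $x^2-my^2$ divisible by $q$ are exactly $q^2$ times the values of $x^2-(m/q^2)y^2$, and likewise for $n$. The hypothesis then passes to $m/q^2$ and $n/q^2$. So we may assume that $v_q(m)\le1$. Each remaining case contradicts the hypothesis.

- Suppose $v_q(m)=1$. Modulo $q^2$, the second form takes only square values, while the first takes the nonsquare value $-m$.
- Suppose $v_q(m)=0$ and $q$ is odd. Modulo $q$, the second form takes only square values. The first takes every value $r$, because the sets $\{x^2\}$ and $\{r+my^2\}$ each have $(q+1)/2$ elements and so must meet.
- Suppose $v_q(m)=0$ and $q=2$. Modulo 4, the first form has value set $\{0,1,3\}$ or $\{0,1,2\}$. The second has value set $\{0,1\}$ or $\{0,1,2,3\}$. ∎

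**Lemma 3.** *Let $f$ and $g$ have discriminants $d$ and $D$. Suppose that $V(f)=V(g)$ and that this set contains infinitely many primes. Then either $D=d$ or, after exchanging $f$ and $g$ if necessary, $D=4d$ and $d\equiv5\pmod 8$.*

*Proof.* Let $P_d$ be the principal form
$$P_d(x,y)=x^2+\epsilon xy+\frac{\epsilon-d}{4}\,y^2,\qquad \epsilon\in\{0,1\},\quad \epsilon\equiv d \pmod 2.$$
Given $N\ge1$, choose a prime $p\in V(f)$ not dividing $N$. Then $f\sim(p,b,c)$ for some $b$ and $c$, and
$$p\,(px^2+bxy+cy^2)=P_d\bigl(px+\lfloor b/2\rfloor y,\;y\bigr).$$
The substitution on the right is invertible modulo $N$. So $V(P_d)$ and $pV(f)$ have the same image modulo $N$, as do $V(P_D)$ and $pV(g)$. Therefore
$$P_d\text{ and }P_D\text{ take the same values modulo every }N.\tag{1}$$

We have $P_d(x-\epsilon y,2y)=x^2-dy^2$, and this substitution is invertible modulo odd numbers. By (1) and Lemma 2, $v_q(d)=v_q(D)$ for every odd prime $q$. Also $d>0$ if and only if $D>0$, since each means that $V(f)=V(g)$ contains a negative number.

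If $d$ and $D$ are both odd, it follows that $d=D$. If both are even, Lemma 2 with $q=2$ gives $v_2(d/4)=v_2(D/4)$, and again $d=D$.

In the remaining case we may write $d=1-4k$ and $D=4n$, so that
$$P_d=x^2+xy+ky^2,\qquad P_D=x^2-ny^2.$$
Now $P_d(1,2)\equiv3\pmod4$ and $P_d(1,4)\equiv5\pmod 8$. But $P_D$ is never $3 \bmod 4$ if $4\mid n$, and never $5\bmod 8$ if $n\equiv2\pmod4$. By (1), $n$ is odd, and hence $n=d$.

It follows that $P_D$ is never $2\bmod 4$. Since $P_d(0,1)=k$ and $P_d(1,1)=k+2$, the integer $k$ must be odd. Thus $d\equiv5\pmod8$. ∎

## 4. The three sublattices of index 2

Throughout this section $d\equiv5\pmod8$. In particular, $d$ is not a square.

Let $f=(a,b,c)$ be primitive of discriminant $d$. Then $b$ is odd and $4ac=b^2-d\equiv4\pmod 8$, so $a$ and $c$ are odd too. Hence
$$f(v)\text{ is even}\iff v\in2\mathbb Z^2.\tag{2}$$

The lattice $\mathbb Z^2$ is the union of its three sublattices of index 2:
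$$L_1=\{x\text{ even}\},\qquad L_2=\{y\text{ even}\},\qquad L_3=\{x+y\text{ even}\}.$$
Each consists of $2\mathbb Z^2$ and one nonzero class modulo 2.

Let $f_i$ be the restriction of $f$ to $L_i$, written in a positively oriented basis. It has discriminant $4d$ and is well defined up to proper equivalence, and we may take $f_1=f^\dagger$. It is primitive, because its values include an odd number and all of $4V(f)$.

The group $\mathrm{Aut}(f)=\{U\in\mathrm{GL}_2(\mathbb Z):f\circ U=f\}$ permutes the $L_i$. Let $\mathrm{Aut}^+(f)$ be its subgroup of determinant 1, and let $o(f)$ be the number of orbits of $\mathrm{Aut}^+(f)$ on $\{L_1,L_2,L_3\}$.

**Lemma 4.**

*(a) Every primitive form $g$ of discriminant $4d$ is properly equivalent to $f^\dagger$ for some primitive $f$ of discriminant $d$.*

*(b) Let $R$ be a set of representatives for the $h^+(d)$ proper classes of primitive forms of discriminant $d$. Then $h^+(4d)=\sum_{f\in R}o(f)$.*

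*Proof.* (a) The form $g$ is odd at one of $(1,0)$, $(0,1)$, $(1,1)$. After a proper change of variables, $g=(A,2B,C)$ with $C$ odd. Replacing $y$ by $x+y$ changes $B$ to $B+C$, so we may take $B$ odd as well. Then $AC=B^2-d\equiv0\pmod4$. Thus $4\mid A$ and $g=(A/4,B,C)^\dagger$.

(b) By (a), the forms $f_i$ with $f\in R$ and $1\le i\le 3$ meet every proper class of primitive forms of discriminant $4d$. For $e,f\in R$, the forms $f_i$ and $e_j$ are properly equivalent exactly when there is an orientation-preserving isomorphism $U:L_i\to L_j$ with $e(Uv)=f(v)$.

By (2), such a $U$ maps $2\mathbb Z^2$ onto itself, so it extends to an element of $\mathrm{SL}_2(\mathbb Z)$. Hence it exists exactly when $e=f$ and $L_i$, $L_j$ lie in the same orbit of $\mathrm{Aut}^+(f)$. ∎

**Lemma 5.** *For a primitive form $f$ of discriminant $d\equiv 5\pmod 8$, the following are equivalent:*

- *(i) $V(f^\dagger)=V(f)$;*
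- *(ii) $o(f)=1$;*
- *(iii) $t^2-du^2=4$ has a solution in odd integers;*
- *(iv) $h^+(4d)=h^+(d)$.*

*Proof.* **(ii) ⇒ (i).** The three sets $f(L_i)$ coincide, and their union is $V(f)$.

**(i) ⇒ (ii).** Fix $i$. The Dirichlet–Weber theorem for $f_i$ gives $v\in L_i$ with $f(v)$ prime. By (i), $f(v)=f(w)$ for some $w\in L_1$. Lemma 1 gives $U\in\mathrm{Aut}(f)$ with $Uw=v$. Since $v,w\notin2\mathbb Z^2$, we get $UL_1=L_i$.

Thus $\mathrm{Aut}(f)$ is transitive on the three lattices, so one of its elements acts as a 3-cycle. The square of that element lies in $\mathrm{Aut}^+(f)$ and is again a 3-cycle.

**(ii) ⇔ (iii) ⇔ (iv).** Let
$$M=\begin{pmatrix}2a&b\\ b&2c\end{pmatrix},\qquad U=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).$$
The condition $f\circ U=f$ reads $MU=(U^{T})^{-1}M$, that is,
$$a(\delta-\alpha)=b\gamma,\qquad a\beta=-c\gamma,\qquad c(\delta-\alpha)=-b\beta .$$
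Since $f$ is primitive, this says that $(\gamma,\delta-\alpha,-\beta)=u\,(a,b,c)$ for an integer $u$. Putting $t=\alpha+\delta$, we see that $\mathrm{Aut}^+(f)$ consists of the matrices
$$U=\begin{pmatrix}(t-bu)/2&-cu\\ au&(t+bu)/2\end{pmatrix},\qquad t,u\in\mathbb Z,\quad t^2-du^2=4.\tag{3}$$
Every solution $(t,u)$ has $t\equiv u\pmod 2$, so it does give an integral matrix.

If $t$ and $u$ are even, then $U$ is diagonal modulo 2, hence is the identity modulo 2, and it fixes each $L_i$. If they are odd, then $\det(U-I)=2-t$ is odd. So $U$ fixes no nonzero class modulo 2, and it acts as a 3-cycle.

Consequently, if (iii) holds, then $o(f)=1$ for *every* primitive $f$ of discriminant $d$. If (iii) fails, then $o(f)=3$ for every such $f$. By Lemma 4(b), $h^+(4d)$ equals $h^+(d)$ in the first case and $3h^+(d)$ in the second. ∎

## 5. Proof of the Theorem

Equivalent forms have the same values, so the "if" part follows from the implication (iv) ⇒ (i) of Lemma 5.

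Conversely, let $V(f)=V(g)$, and let $d$ and $D$ be the discriminants of $f$ and $g$. By the Dirichlet–Weber theorem, the common value set contains infinitely many primes. If $D=d$, then $f\sim g$ by Lemma 1.

Otherwise, by Lemma 3, we may assume that $D=4d$ and $d\equiv5\pmod8$. By Lemma 4(a), $g\sim e^\dagger$ for some primitive $e$ of discriminant $d$. Since $V(f)=V(g)\subseteq V(e)$, the forms $e$ and $f$ share a prime value, so $e\sim f$ by Lemma 1. Therefore $V(e^\dagger)=V(e)$, and $d$ is exceptional by Lemma 5.

Lemma 5 now gives $V(f^\dagger)=V(f)=V(g)$. The forms $g$ and $f^\dagger$ have the same discriminant and share a prime value, so $g\sim f^\dagger$ by Lemma 1. ∎

## 6. The main theorems of Fouvry and Koymans

**Corollary 1** ([FK, Theorem 1.2]). *Let $F$ be primitive with nonsquare discriminant. The forms with value set $V(F)$ make up one or two $\mathrm{GL}_2(\mathbb Z)$-classes. There are two if and only if one of these forms, $f$, has exceptional discriminant. The two classes are then those of $f$ and $f^\dagger$.*

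*Proof.* All these forms are primitive. If none has exceptional discriminant, all are equivalent to $F$ by the Theorem.

Suppose that $f$ has exceptional discriminant. Then $V(f^\dagger)=V(f)$, and $f^\dagger\not\sim f$ because the discriminants differ. Let $V(g)=V(f)$. We cannot have $f\sim g^\dagger$, since the discriminant of $f$ is odd. So the Theorem gives $g\sim f$ or $g\sim f^\dagger$. ∎

Following [FK], call $F$ *extraordinary* when there are two classes.

**Corollary 2** ([FK, Theorem 1.3]). *A primitive form $F$ of nonsquare discriminant $\Delta$ is extraordinary if and only if $\Delta$ or $\Delta/4$ is exceptional. In the first case, the other class is that of $F^\dagger$. In the second, $F\sim f^\dagger$ for a primitive form $f$, and the other class is that of $f$. For negative discriminants, the only such pairs of classes are those of*
$$(x^2+xy+y^2,\ x^2+3y^2)\qquad\text{and}\qquad(-x^2-xy-y^2,\ -x^2-3y^2).$$

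*Proof.* All but the last assertion follow from the Theorem and Lemma 4(a).

For $d<0$ with $d\equiv 5\pmod 8$, condition (iii) of Lemma 5 holds exactly when $d=-3$. A positive form of discriminant $-3$ is equivalent to one with $0\le b\le a\le c$. Then $3a^2\le 4ac-b^2=3$, which forces $(a,b,c)=(1,1,1)$. Finally, $(1,1,1)^\dagger=(x+y)^2+3x^2$. ∎

**Remark.** The Theorem also holds without the nonsquare hypothesis, which served only to produce infinitely many prime values in §5. A primitive form of nonzero square discriminant has a zero with coprime coordinates. It is therefore equivalent to $(a,b,0)$ with $b\ne0$ and $\gcd(a,b)=1$. Its values $a+by$ include infinitely many primes, by Dirichlet's theorem on arithmetic progressions. If both discriminants are zero, each form is equivalent to $x^2$ or $-x^2$, and the assertion is clear.
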